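# Sections and cross-sections of the adjoint quotient over an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popov proved that a semisimple group over an algebraically closed field has a cross-section if and only if its universal covering is bijective. We determine, over every field, which semisimple groups have a cross-section and which have a section of the adjoint quotient. The odd special unitary groups, excluded from Steinberg's construction, never have a section. When quasi-split, they have a cross-section exactly in characteristic 2. We also solve both problems over the strongly regular locus, answering two questions of Popov, and prove a pointwise form of his theorem.

## 1. Introduction

Let $k$ be a field of characteristic $p\ge0$, with algebraic closure $\bar k$, separable closure $k_s$ and perfect closure $k^{\rm perf}$. Let $G$ be a connected semisimple $k$-group, with adjoint quotient
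$$\pi:G\to A=\operatorname{Spec}k[G]^G .$$
Let $\tau:\widehat G\to G$ be the universal covering and $Z$ its scheme-theoretic kernel. An element is *strongly regular* if its centralizer is a maximal torus. Such elements form an open set $G_0=\pi^{-1}(A_0)$, with $A_0\subset A$ open.

Write $\widehat G=\prod_i R_{k_i/k}G_i$, with $k_i/k$ finite separable and $G_i$ absolutely almost simple. Call $G_i$ an *odd unitary factor* if it has outer type ${}^2\mathsf A_{2n}$, $n\ge1$. In that case let $E_i/k_i$ be the associated quadratic extension.

Let $U\subset A$ be a nonempty open subscheme.

- A *section over $U$* is a $k$-morphism $\sigma:U\to G$ with $\pi\sigma=\mathrm{id}$.
- A *cross-section over $U$* is a geometrically irreducible closed subset $S$ of the $k$-scheme $\pi^{-1}(U)$ such that $S(\bar k)\to U(\bar k)$ is bijective. It is *regular* if it consists of regular elements.

If $U$ is not mentioned, then $U=A$. For $k=\bar k$ these are Popov's definitions. Cross-sections over $k$ and over $k^{\rm perf}$ are the same thing.

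### Previous results

For $k=\bar k$, Popov [P, Theorem 1.2] proved that a cross-section exists if and only if $Z(k)=1$, and that the image of a section is regular. He also proved that a section always exists over some dense open set, extending [CTKPR] to positive characteristic. He asked [P, 6.E] whether there is a section over $A_0$, and whether there is a $W$-equivariant morphism $T_0\to G/T$. Here $T$ is a maximal torus, $W$ is its Weyl group and $T_0=T\cap G_0$.

Over other fields there is a sufficient condition: a section exists if $G$ is simply connected, quasi-split and has no odd unitary factor. This is due to Steinberg [St1, §9] for perfect fields. Lee [L, §5] extended it to arbitrary base rings. (For factors $\mathrm{SL}_{2n+1}$, use the companion matrix.)

For odd unitary groups, Steinberg left open whether the regular classes, or even the strongly regular classes, have a closed irreducible cross-section defined over $k$. Hamacher and Kim [HK, Appendix A] use $\mathrm{SU}_3$ to explain why these groups are excluded from his construction. Wang [Wa] remarks that one cannot hope to construct a section for them. I know of no previous general existence criterion.

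### New results

**Theorem A.** *Let $k$ be any field.*

1. *$\pi$ has a section if and only if $G$ is simply connected, quasi-split and has no odd unitary factor.*
2. *The following are equivalent:*
   - *(a) $G$ has a cross-section;*
   - *(b) $G$ has a regular cross-section;*
   - *(c) $Z(\bar k)=1$, $G$ is quasi-split over $k^{\rm perf}$, and either $p=2$ or $G$ has no odd unitary factor.*

Popov's criterion is the case $k=\bar k$ of (a)⇔(c). For $k=\bar k$, part (1) can also be deduced from [P] and Cotner's recent theorem [C] that the unipotent fibre of $\pi$ is generically non-reduced when $\tau$ is inseparable.

**Theorem B.** *Let $k$ be any field. There is a section over $A_0$ if and only if the following three conditions hold.*

- *(i) $G$ is quasi-split.*
- *(ii) $Z(\bar k)$ is the product of the centres of some (possibly none) of the simple factors $\mathrm{Spin}_{2m+1}(\bar k)$, $m\geq1$, of $\widehat G(\bar k)$.*
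- *(iii) Either $p=2$, or every odd unitary factor $G_i$ has type ${}^2\mathsf A_2$ and $-2$ is a norm from $E_i$ to $k_i$.*

*There is a cross-section over $A_0$ if and only if (i)–(iii) hold over $k^{\rm perf}$. If $T$ is a split maximal torus, then a $W$-equivariant morphism $T_0\to G/T$ exists if and only if (ii) holds.*

Theorems A and B settle the questions of Steinberg and Popov above. For example:

- $\mathrm{PGL}_3$ has a section over $A_0$ exactly when $p=3$.
- Over a finite field of odd characteristic, $\mathrm{SU}_3$ has a section over $A_0$ but no global cross-section. The group $\mathrm{SU}_5$ has neither.

To state the last result, let $\widehat A$ be the adjoint quotient of $\widehat G$. The group $Z$ acts on it by translations, and $A=\widehat A/Z$. For $x\in A(\bar k)$, let $Z_x\subset Z_{\bar k}$ be the scheme-theoretic stabilizer of any point above $x$.

**Theorem C.** *Let $G$ be split. There is a section over some neighbourhood of $x$ if and only if $Z_x=1$. There is a cross-section over some neighbourhood of $x$ if and only if $Z_x(\bar k)=1$.*

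These local sections are given by the explicit formula (2) below.

## 2. Preliminaries

We use the following known facts.

**(F1)** [St1, §§6–7] Let $\widehat G$ be split, with maximal torus $\widehat T$, simple roots $\alpha_i$, fundamental weights $\varpi_i$ and fundamental characters $\chi_i$, for $1\le i\le r$. The $\chi_i$ identify $\widehat A$ with $\mathbf A^r$, and $z\in Z$ multiplies $\chi_i$ by $\varpi_i(z)$. Let $u_i$ parametrize the simple root groups, and let $n_i$ represent the simple reflections $s_i$. Put
$$\varepsilon(a)=u_1(a_1)n_1\cdots u_r(a_r)n_r.$$
Then $\widehat\pi\varepsilon:\mathbf A^r\to\widehat A$ is an isomorphism.

**(F2)** [P, §5] The map $T_0\to A_0$ is an étale $W$-torsor. The map $(gT,t)\mapsto(gtg^{-1},t)$ is a $W$-equivariant isomorphism $G/T\times T_0\to G_0\times_{A_0}T_0$.

**(F3)** [St2, Theorem 8.1] Regular semisimple elements of $\widehat G$ are strongly regular. An element $w\in W$ fixes $\tau(t)$ exactly when $wt\in Z(\bar k)t$. Hence the preimage of $A_0$ in $\widehat A$ consists of the points of $\widehat A_0$ with trivial stabilizer in $Z(\bar k)$.

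**(F4)** (Lang–Nishimura) If an integral $k$-variety with a smooth $k$-point maps rationally to a proper $k$-variety $Y$, then $Y(k)\neq\emptyset$.

Let $Z_{\rm et}\subset Z$ be the étale subgroup with the same $\bar k$-points as $Z$, and put $G^\flat=\widehat G/Z_{\rm et}$. The maps $G^\flat\to G$ and $A^\flat\to A$ are universal homeomorphisms. They preserve regularity and strong regularity. So cross-sections of $G^\flat$ and of $G$ correspond.

For an integral variety $X$ and a power $q$ of $p$, write $X^{1/q}=(X,\mathcal O_X^{1/q})$. If $p=0$, we take $q=1$.

**Lemma 1.** *Let $Y\to X$ be a dominant quasi-finite morphism of integral varieties, with $X$ normal, whose general geometric fibre is one point. Then it is injective on geometric points. If it is surjective, then it is finite and $\mathcal O_Y\subset\mathcal O_X^{1/q}$ for some $q$.*

*Proof.* The extension of function fields is purely inseparable. By Zariski's Main Theorem, $Y$ is open in an integral variety $\bar Y$ finite over $X$. Normality gives $\mathcal O_{\bar Y}^{\,q}\subset\mathcal O_X$ for some $q$. So $\bar Y\to X$ is a universal homeomorphism, and the assertions follow. ∎

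For perfect $k$, a *$q$-section over $U$* is a morphism $U^{1/q}\to G$ over $A$. It is finite onto its image in $\pi^{-1}(U)$, and this image is a cross-section. By Lemma 1, every cross-section arises in this way. For imperfect $k$ we allow only $q=1$.

**Lemma 2.** *If there is a $q$-section over some $U$, then $G$ is quasi-split.*

*Proof.* Let $\mathbb T$ be the universal Cartan torus of $G$. It is a $k$-torus with a canonical finite surjection $\mathbb T\to A$. Let $K$ be the function field of $\mathbb T^{1/q}$, and let $t\in\mathbb T(K)$ be the generic point.

The $q$-section gives a strongly regular element $g\in G(K)$ with the same image in $A$ as $t$. There are $|W|$ Borel subgroups containing $g$, all defined over $K_s$. Exactly one of them, $B$, sends $g$ to $t$ under $B\to\mathbb T$. Hence $B$ is defined over $K$.

The variety $\mathbb T^{1/q}$ is smooth and has a $k$-point. Apply (F4) to the variety of Borel subgroups. ∎

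**Lemma 3.** *If $G$ is quasi-split and has a cross-section over $A_0$, then it has a section over $A_0$.*

*Proof.* By Lemma 1 we may assume $p>0$. Choose $T$ inside a Borel $k$-subgroup. The pair $(G,T)$ is obtained from a split pair $(\mathbf G,\mathbf T)$ over $\mathbf F_p$ by letting $\Gamma=\operatorname{Gal}(k_s/k)$ act through pinned automorphisms. The group $\Pi=W\rtimes\Gamma$ acts on the finitely generated ring $P=\mathbf F_p[\mathbf G/\mathbf T]$ and on $Q=\mathcal O((T_0)_{k_s})$.

The variety $\mathbf G/\mathbf T$ is affine. By (F2) and descent, sections over $A_0$ therefore correspond to $\Pi$-equivariant ring homomorphisms $P\to Q$. In the same way, a $q$-section over $k^{\rm perf}$ gives an equivariant homomorphism $\phi:P\to Q^{\rm perf}$. For large $m$, the equivariant homomorphism $f\mapsto\phi(f)^{p^m}$ takes values in $Q$. ∎

## 3. The fundamental group

### Proof of Theorem C

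*Necessity.* This is a local, scheme-theoretic form of Popov's argument. Assume $k=\bar k$. Let $S$ be a cross-section over $U$, with its reduced structure. Let $\widehat U\subset\widehat A$ be the preimage of $U$, and let $\widehat S=\tau^{-1}(S)$ as a scheme. The map $\psi:\widehat S\to\widehat U$ is $Z$-equivariant, and it is finite by Lemma 1.

The open set $\widehat A^\circ=\{\chi_1\cdots\chi_r\neq0\}$ is a $Z$-torsor over its image in $A$, and $\widehat S\to S$ is a $Z$-torsor. So over $\widehat A^\circ$ the map $\psi$ is a base change of $S\to U$. There it is a universal homeomorphism, and it is an isomorphism if $S$ is the image of a section.

Since $\widehat S$ is finite and flat over $S$, the set $\psi^{-1}(\widehat A^\circ)$ is schematically dense in $\widehat S$. Thus $\widehat S$ is irreducible, and $\psi$ is bijective by Lemma 1. Hence $Z(k)$ acts freely on $\widehat U(k)$.

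If $S$ is the image of a section, then $\widehat S$ is also reduced, and $\psi$ is finite and birational. As $\widehat U$ is normal, $\psi$ is an isomorphism. So $Z$ acts freely on $\widehat U$.

*Sufficiency.* Put $c=s_1\cdots s_r$ and
$$\beta_i=s_1\cdots s_{i-1}\alpha_i=\varpi_i-c\varpi_i.$$
The $\beta_i$ form a basis of the root lattice, because they are unitriangular in the $\alpha_i$. So there is an isomorphism $\theta:\widehat T\to T_{\rm ad}$ with $\beta_i\circ\theta=\varpi_i$.

Moving $t\in\widehat T$ through the product that defines $\varepsilon$ gives
$$t\,\varepsilon(a)\,t^{-1}=\varepsilon\big(\beta_1(t)a_1,\dots,\beta_r(t)a_r\big)\,t',\qquad \varpi_i(t')=\beta_i(t)^{-1}.$$
Put $z\cdot a=(\varpi_i(z)a_i)_i$. We obtain the identity of morphisms $\varepsilon(z\cdot a)=\operatorname{Int}(\theta(z))(\varepsilon(a))\,z$ on $\widehat T\times\mathbf A^r$. In particular $\widehat\pi\varepsilon$ is $Z$-equivariant, and the section $\widehat\sigma=\varepsilon\circ(\widehat\pi\varepsilon)^{-1}$ satisfies
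$$\widehat\sigma(z\cdot y)=z\operatorname{Int}(\theta(z))(\widehat\sigma(y)) \tag{1}$$
for all scheme-valued points $z$ of $Z$.

Let $I$ be the set of $i$ such that $\chi_i\ne0$ at a point above $x$. If $Z_x=1$, the restrictions $\varpi_i|_Z$, $i\in I$, generate the character group of $Z$. Choose integers $m_{ji}$ with $\varpi_j|_Z=\sum_{i\in I}m_{ji}\varpi_i|_Z$. On $\widehat U_I=\{\chi_i\neq0\text{ for all }i\in I\}$ define
$$\nu(y)=\prod_j\alpha_j^\vee\Big(\prod_{i\in I}\chi_i(y)^{m_{ji}}\Big),\qquad 
\sigma(y)=\tau\Big(\operatorname{Int}\big(\theta(\nu(y))\big)^{-1}\widehat\sigma(y)\Big). \tag{2}$$
Then $\nu(z\cdot y)=z\nu(y)$, so $\sigma$ is $Z$-invariant by (1). It descends to a section over the neighbourhood $\widehat U_I/Z$ of $x$.

If only $Z_x(\bar k)=1$, apply this construction to $G^\flat$ and take the image in $G$. ∎

**Proposition 4.** *If there is a section over $A_0$, then condition (ii) of Theorem B holds.*

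*Proof.* Assume $k=\bar k$. For $z\in Z(k)$ put $J(z)=\{j:\varpi_j(z)\ne1\}$. The fixed locus $\widehat A^z$ is the linear space $\{\chi_j=0\text{ for }j\in J(z)\}$.

*Step 1: $\widehat A^z$ meets $\widehat A_0$.* Let $L$ be the standard Levi subgroup with simple roots indexed by $J(z)$. The element $z=\prod_j\alpha_j^\vee(\varpi_j(z))$ is central in the simply connected group $L_{\rm der}$, and no fundamental weight of $L_{\rm der}$ is trivial on it.

Every irreducible root system not of type $\mathsf A$ has a fundamental weight in its root lattice. So each simple factor of $L_{\rm der}$ is some $\mathrm{SL}_m$, and the component of $z$ in it is a primitive $m$-th root of unity $\zeta$. In that factor take a scalar multiple of $\operatorname{diag}(1,\zeta,\dots,\zeta^{m-1})$ of determinant 1. Let $t$ be the product of these elements and a general element of the central torus of $L$. Then $t$ is regular in $\widehat G$ and conjugate to $zt$. This proves the claim.

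*Step 2: reflections.* Suppose $J(z)=\{i\}$. Then $z=\alpha_i^\vee(\zeta)$ with $\zeta\ne1$. Centrality forces $\zeta=-1$ and all $\langle\alpha_j,\alpha_i^\vee\rangle$ to be even. So $\alpha_i$ is the short simple root of a component $\mathsf B_m$, $m\geq1$, and $z$ generates the centre of that factor. Let $I$ be the set of all $i$ that arise in this way from elements of $Z(k)$.

*Step 3.* Suppose (ii) fails. Multiplying by the elements from Step 2, we find $z\neq1$ in $Z(k)$ with $J(z)\cap I=\emptyset$. By Step 1, the irreducible variety $\widehat A^z$ meets
$$\widehat V=\widehat A_0\cap\{\chi_i\neq0\text{ for all }i\in I\}.$$
Let $V\subset A$ be the image of $\widehat V$. The points of $\widehat V$ with nontrivial stabilizer in $Z(k)$ form a set of codimension at least 2. By (F3), so does $V\setminus A_0$ in $V$. Since $V$ is normal and $G$ is affine, the section extends over $V$. This contradicts Theorem C. ∎

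## 4. Odd unitary groups

In §§4–5, $E/k$ is a separable quadratic field extension, and a bar denotes conjugation. Let $N=2n+1\geq3$. Let $h(v,w)=\bar v^{\,t}Hw$ be a nondegenerate hermitian form on $E^N$ of Witt index $n$, and let $G=\mathrm{SU}(h)$. A subscript $E$ means $\otimes_kE$.

Put $R=k[A]$. Then $R_E=E[c_1,\dots,c_{N-1}]$, where
$$f(X)=X^N-c_1X^{N-1}+\dots+c_{N-1}X-1$$
is the characteristic polynomial, and $\bar c_i=c_{N-i}$. In particular, $R$ is a polynomial ring over $k$. A $q$-section is a matrix $g\in G(R^{1/q})$ with characteristic polynomial $f$.

Introduce the factorial ring
$$O=E[y_1,\dots,y_N]/(y_1\cdots y_N-1),\qquad \bar y_i=y_i^{-1},\qquad x_i=y_i^q.$$
The involution commutes with the symmetric group $S_N$. We have $O^{S_N}=(R^{1/q})_E$ and $f=\prod_i(X-x_i)$. Put
$$\delta=\prod_{j>1}(y_1-y_j),\qquad \Delta=\prod_{i<j}(y_i-y_j).$$
Since $N\ge3$, the elements $y_i-y_j$ with $i<j$ generate distinct prime ideals. Each of these ideals is stable under the involution. Moreover,
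$$\bar\delta=y_1^{2-N}\delta,\qquad\bar\Delta=\pm\Delta. \tag{3}$$
For $q=1$, the coordinate ring of $A_0$ is $R_0=R[\Delta^{-2}]$.

We treat two situations together:

- **(α)** $g$ is a global $q$-section, and $\mathcal O=O$.
- **(β)** $p\neq2$, $q=1$, $g$ is a section over $A_0$, and $\mathcal O=O[\Delta^{-1}]$.

Let $S_{N-1}$ be the stabilizer of the index 1. The ring $\mathcal O^{S_{N-1}}$ is a localization of the polynomial ring in the elementary symmetric functions of $y_2,\dots,y_N$, so it is factorial. Choose an eigenvector $v_1$ of $g$, with eigenvalue $x_1$, whose entries are coprime elements of this ring. They remain coprime in the finite extension $\mathcal O$.

Let $v_1,\dots,v_N$ be the $S_N$-conjugates of $v_1$. Since $h(v_i,v_j)=x_i^{-1}x_j\,h(v_i,v_j)$, they are pairwise orthogonal.

**Lemma 5.** *We have*
$$h(v_1,v_1)=c\,\Delta^b(\delta\bar\delta)^{a/2},$$
*where $c\in k^\times$ and the integers $a,b$ are both even. In situation (α), $b=0$.*

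*Proof.* Put $u=h(v_1,v_1)$. The row $\bar v_1^{\,t}H$ is a left eigenvector of $g$ with eigenvalue $x_1$, and its entries are coprime. Over a field, nonzero left and right eigenvectors for a simple eigenvalue have nonzero product. Hence the only primes of $\mathcal O$ that can divide $u$ are the $y_1-y_j$.

The units of $O$ are constants times monomials. The element $u$ is $S_{N-1}$-invariant, and the invariant monomials are the powers of $y_1$. Therefore
$$u=c\,y_1^e\,\delta^a\Delta^b,\qquad c\in E^\times,$$
with $b=0$ in situation (α). In situation (β), invariance under the transposition $(2\,3)$ shows that $b$ is even.

Now $u=\bar u$ and (3) give $c=\bar c$ and $2e=(2-N)a$. Since $N$ is odd, $a$ is even, and the formula follows. ∎

**Proposition 6.** *$G$ has no section. If $p\ne2$, it has no cross-section.*

*Proof.* For the second assertion we may assume $k$ perfect. Suppose we are in situation (α), and put $D=\det(v_1,\dots,v_N)$. Orthogonality gives
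$$\det(H)\,D\bar D=\prod_ih(v_i,v_i).$$
By Lemma 5 the right side is a unit times $\Delta^{2a}$. The prime factors of $\Delta$ are stable under the involution up to units. Hence $D$ is a unit times $\Delta^a$, with $a$ even.

Let $p\neq2$. Transpositions change the sign of $D$, hence of the unit $D/\Delta^a$. This is impossible, because $S_N$ permutes the monomials.

Let $p=2$ and $q=1$. A section is everywhere regular [P, Theorem 1.2(ii)]. So over the local ring of $O$ at $(x_1-x_2)$, the matrix $g$ is conjugate to the companion matrix of $f$. The primitive eigenvectors of the companion matrix are $(1,x_i,\dots,x_i^{N-1})^t$, up to units. The Vandermonde determinant then gives $a=1$, a contradiction. ∎

**Proposition 7.** *Let $p\neq2$. There is a section over $A_0$ if and only if $N=3$ and $-2$ is a norm from $E$ to $k$.*

*Proof.* Take $q=1$ and $\mathcal O=O[\Delta^{-1}]$. The finite étale $(R_0)_E$-algebra
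$$\mathcal B=(R_0)_E[X]/(f)=\mathcal O^{S_{N-1}}$$
carries the nondegenerate hermitian form $h_{\rm tr}(w,w')=\operatorname{Tr}(\bar ww')$. Write $w_1=w,w_2,\dots,w_N$ for the conjugates of $w\in\mathcal B$.

*Step 1: a section over $A_0$ exists if and only if $h_{\rm tr}$ is isometric to a unit multiple of $h$.* If it is, multiplication by $x_1$ gives a section. Conversely, suppose a section is given. By Lemma 5, after dividing $v_1$ by $\delta^{a/2}$ we have $u=h(v_1,v_1)\in R_0^\times$. The map
$$\mathcal B\to (R_0)_E^N,\qquad w\mapsto\sum_iw_iv_i$$
pulls $h$ back to $u\,h_{\rm tr}$. It is bijective, because both forms are nondegenerate of rank $N$.

*Step 2: necessity.* Let $K=k(\xi,\eta)$ be a rational function field, and let $L$ be an étale $K$-algebra of degree $N$. The $K$-torus
$$\{x\in L_E^\times: x\bar x=1,\ \mathrm N_{L_E/K_E}(x)=1\}$$
is unirational. So it has a $K$-point whose characteristic polynomial is separable. At the corresponding point of $A_0(K)$, the algebra with involution $\mathcal B$ specializes to $L_E$. By Step 1, the hermitian trace form of $L_E$ has Witt index $n$.

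If $h_0$ is an anisotropic hermitian form over $E/k$, then $h_0\perp\langle2\xi\rangle\perp\langle2\eta\rangle$ is anisotropic over $K_E/K$. Indeed, for the lexicographic valuation in $\xi,\eta$, the nonzero values of the three summands have valuations in different cosets of $2\mathbf Z^2$.

If $N\geq5$, take $L=K(\sqrt\xi)\times K(\sqrt\eta)\times K^{N-4}$. Its trace form is
$$\langle2,2,1,\dots,1\rangle\perp\langle2\xi,2\eta\rangle.$$
The first summand has odd dimension. So the anisotropic part of the whole form has dimension at least 3, a contradiction.

If $N=3$, take $L=K(\sqrt\xi)\times K$. The form $\langle1,2,2\xi\rangle$ must be isotropic. Hence $\langle1,2\rangle$ is isotropic over $E/k$, which says that $-2$ is a norm.

*Step 3: sufficiency.* Let $N=3$ and $\lambda\bar\lambda=-2$. Replacing $\lambda$ by $-\lambda$ if necessary, assume $\lambda\neq-1$. With indices modulo 3, put
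$$t_i=x_i+x_i^{-1},\qquad d_i=t_{i+1}-t_{i+2},\qquad w_i=d_i^2+\lambda\,d_{i+1}d_{i+2}.$$
Then $w=w_1$ lies in $\mathcal B$, and the $w_i$ are its conjugates. Let $P=d_1d_2+d_2d_3+d_3d_1$. From $\bar d_i=d_i$ and $\sum d_i=0$ we get
$$\sum_i\bar w_iw_i=(2+\lambda\bar\lambda)P^2=0,\qquad \sum_id_i^2w_i=2P^2,\qquad w_i=(1+\lambda)d_i^2+\lambda P.$$

Suppose all the $w_i$ vanish at a geometric point of $\operatorname{Spec}\mathcal O$. Then $P=0$ there, so all $d_i=0$. The three distinct values $x_i$ then satisfy one quadratic equation, which is impossible.

Thus $w$ is a unimodular isotropic vector, and $h_{\rm tr}$ splits off a hyperbolic plane. The complement is free of rank one, since $(R_0)_E$ is factorial. A hyperbolic plane is isometric to each of its unit multiples. So $h_{\rm tr}$ is isometric to a unit multiple of $h$, and Step 1 applies. ∎

## 5. Regular cross-sections in characteristic 2

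An integral ring extension is *subintegral* if it induces a bijection on spectra and isomorphisms on residue fields. By Swan [Sw, §2], such an extension is a filtered union of finite towers of extensions $C\subset C[b]$ with $b^2,b^3\in C$.

**Lemma 8.** *Let $C\subset C'$ be a subintegral extension of $k$-algebras, and let $\Lambda\in\operatorname{Pic}C$. If $\Lambda\otimes_CC'$ is a norm from $\operatorname{Pic}C'_E$, then $\Lambda$ is a norm from $\operatorname{Pic}C_E$.*

*Proof.* Picard groups commute with filtered unions. So we may assume $C'=C[b]$ with $b^2,b^3\in C$. Then $\mathfrak c=b^2C'$ is an ideal of both rings. The map $C/\mathfrak c\to C'/\mathfrak c$ is an isomorphism modulo nilradicals, hence an isomorphism on Picard groups. The Mayer–Vietoris sequence [We, I.3.10] therefore gives an exact sequence
$$(C'/\mathfrak c)^\times/(C/\mathfrak c)^\times\xrightarrow{\ \partial\ }\operatorname{Pic}C\to\operatorname{Pic}C'\to0.$$
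There is a similar sequence for $C_E\subset C'_E$, and the two are compatible with norms.

Since $\operatorname{Pic}C_E\to\operatorname{Pic}C'_E$ is surjective, we may change $\Lambda$ by a norm and assume that it lies in the image of $\partial$. Then $\Lambda=\partial(1+cb)$ for some $c\in C$. Choose $\omega\in E$ with $\omega+\bar\omega=1$. Modulo $\mathfrak c$,
$$1+cb=(1+\omega cb)(1+\bar\omega cb).$$
So $\Lambda$ is the norm of $\partial(1+\omega cb)$. ∎

We also need the following theorem, which goes back to Raghunathan; see [AHW, Theorem 2.4].

**(F5)** Let $\mathcal G$ be a connected reductive group over a field $k$, such that every almost $k$-simple factor of its derived group is isotropic. Then every Zariski-locally trivial $\mathcal G$-torsor on an affine space over $k$ is trivial.

**Proposition 9.** *If $k$ is perfect of characteristic 2, then $G=\mathrm{SU}(h)$ has a regular cross-section.*

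*Proof.* We build a hermitian form on a module over the algebra defined by $f$. This is a classical device; compare [HN] for Lie algebras.

Put $R'=R^{\rm perf}$ and $B=R'_E[X]/(f)$, and let $x$ be the class of $X$. The ring $B$ is a domain, with an involution given by $\bar x=x^{-1}$. Let $C$ be the fixed ring, so that $B=C_E$.

Let $\ell:B\to R'_E$ be the coefficient of $x^{N-1}$. The pairing $\ell(bb')$ is perfect, and Euler's formula gives $\ell(b)=\operatorname{Tr}(b/f'(x))$. Since $\overline{f'(x)}=x^{2-N}f'(x)$, we have
$$\overline{\ell(b)}=\ell(x^{N-2}\bar b). \tag{4}$$

*Step 1: a line bundle is a norm.* By Galois descent,
$$\Lambda=\{b\in B:b=x^{N-2}\bar b\}$$
is an invertible $C$-module with $\Lambda\otimes_CB=B$. Over $C^{\rm perf}$ it becomes free, with generator $x^{(N-2)/2}$.

The ring $C$ is integral over the perfect ring $R'$, so all its residue fields are perfect. Thus $C\subset C^{\rm perf}$ is subintegral. By Lemma 8, $\Lambda$ is the norm of an invertible $B$-module $M$. This means that there is a perfect $B$-sesquilinear pairing $\phi:M\times M\to B$ with
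$$\phi(m',m)=x^{N-2}\,\overline{\phi(m,m')}.$$

The module $M$ is projective of rank $N$ over $R'_E$. By (4), $h_M=\ell\circ\phi$ is a nondegenerate hermitian form on it. Multiplication by $x$ is an isometry of $h_M$ with characteristic polynomial $f$.

*Step 2: $h_M$ is isometric to $h$.* Over a local ring of $R'$, any nondegenerate hermitian form of positive rank has a vector of unit length. Indeed, choose $v,w$ with product $\omega$, where $\omega+\bar\omega=1$. Then one of $v$, $w$, $v+w$ has unit length. The local ring is perfect of characteristic 2, so this length is a square and can be scaled to 1. By induction, the form has an orthonormal basis.

Hence $h_M$ and $h$ are Zariski-locally isometric over $R'$. The $\mathrm U(h)$-torsor of isometries between them descends to a Zariski-locally trivial torsor over some $R^{1/q}$. This ring is a polynomial ring over $k$, and $\mathrm{SU}(h)$ is isotropic. By (F5) the torsor is trivial.

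*Step 3: conclusion.* Multiplication by $x$ now becomes a unitary matrix $g$ with characteristic polynomial $f$. In particular $\det g=1$, so $g\in G(R^{1/q})$ for some $q$. Thus $g$ is a $q$-section. Since $M$ is invertible over $B$, the matrix $g$ has a cyclic vector at every geometric point. So its image is a regular cross-section. ∎

## 6. Proofs of Theorems A and B

Sections and (regular) cross-sections, over $A$ or over $A_0$, pass to products and to separable Weil restrictions. Also, each $G_i$ is a direct factor of $\widehat G_{k_i}$. A global $q$-section of a product gives one for each factor: restrict to the slice where the other coordinate is the class of the identity, and project.

### Proof of Theorem A

(1) Sufficiency is the theorem of Steinberg and Lee recalled in §1. Conversely, suppose a section exists. The origin of $\widehat A_{\bar k}=\mathbf A^r$ is fixed by $Z$, so Theorem C gives $Z=1$. By Lemma 2, $G$ is quasi-split. Each $G_i$ has a section, so none is odd unitary by Proposition 6.

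(2) We may assume $k$ perfect. Clearly (b) implies (a).

Assume (a). Theorem C at the origin gives $Z(\bar k)=1$, and $G$ is quasi-split by Lemma 2. The group $\widehat G=G^\flat$ has a cross-section, so each $G_i$ has a $q$-section. If $p\ne2$, Proposition 6 excludes odd unitary factors. This proves (c).

Assume (c). An odd unitary factor has a regular cross-section by Proposition 9. Every other factor has a section, and its image is regular. So $\widehat G$ has a regular cross-section, and its image under $\tau$ is one for $G$. This proves (b). ∎

### Proof of Theorem B

Each side of the first equivalence implies (i) and (ii), by Lemma 2 and Proposition 4. So assume (i) and (ii). By Lemma 3, $G$ has a section over $A_0$ if and only if $G^\flat$ has one over $A_0^\flat$. We may therefore assume $G=G^\flat$. Then
$$G=\prod_iR_{k_i/k}G_i',$$
where either $G_i'=G_i$, or $p\neq2$ and $G'_i$ is the split group $\mathrm{SO}_{2m+1}$.

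Suppose (iii) holds. We check that each $G'_i$ has a section over its strongly regular locus.

- For $\mathrm{SO}_{2m+1}$, (F3) shows that the spin character $\chi_m$ does not vanish above that locus. Use formula (2) with $I=\{m\}$.
- For a simply connected factor that is not odd unitary, use the global section.
- For an odd unitary factor with $p=2$, use Proposition 9 over $k_i^{\rm perf}$ and then Lemma 3.
- For an odd unitary factor with $p\neq2$, use Proposition 7.

Conversely, suppose there is a section over $A_0$, that $p\ne2$, and that $G_i$ is odd unitary. Write $G_{k_i}=G_i\times G''$, and let $K$ be the function field of a maximal $k_i$-torus of $G''$. The generic point of this torus is strongly regular in $G''$. Restricting to its class gives a section for $(G_i)_K$ over the strongly regular locus.

The algebra $K\otimes_{k_i}E_i$ is a field. By Proposition 7, $G_i$ has type ${}^2\mathsf A_2$, and the projective conic $\mathrm N_{E_i/k_i}(z)=-2w^2$ has a $K$-point. By (F4) it has a $k_i$-point. This proves (iii).

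For cross-sections we may assume $k$ perfect. Lemmas 2 and 3 then show that a cross-section over $A_0$ exists exactly when a section does. Finally, for split $T$, conditions (i) and (iii) are automatic, and (F2) identifies sections over $A_0$ with $W$-equivariant morphisms $T_0\to G/T$. ∎
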